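\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{counterex}[theorem]{Counterexample}
\newcommand{\Rd}{\mathcal{R}_d}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\wt}{wt}

\title{The Jackson--Jord\'an Conjecture and the Sparsest Rigidity Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(a,b)$-sparse if each of its subgraphs on $n\geq 2$ vertices has at most $an+b$ edges.
In 2005, Jackson and Jord\'an conjectured that $(m,1-2m)$-sparse graphs are independent in the $d$-dimensional generic rigidity matroid when $m=(d+2)/2$.
They verified this for even $d$ and for $d=3$.
We prove it in every dimension.

We also show that for $d\geq 1000$ the largest valid constant is exactly $m=(d+3)/2-1/d$, and that the sparsest circuits of the matroid are the iterated $2$-sums of $K_{d+2}$.
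In the remaining dimensions we determine the constant to within $12/d$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $d\geq 2$ is an integer.
We write $v(G)$ for the order of a graph $G$ and $e(G)$ for its size.
Call $G$ \emph{$(a,b)$-sparse} if $e(H)\leq a\,v(H)+b$ for all subgraphs $H$ with $v(H)\geq 2$.
Give each vertex $x$ a position $p_x\in\mathbb{R}^d$, with coordinates that are algebraically independent over $\mathbb{Q}$.
The \emph{rigidity matrix} has $d$ columns for each vertex and a row for each edge $xy$.
That row has $p_x-p_y$ in the columns of $x$, $p_y-p_x$ in the columns of $y$, and zeros elsewhere.
The row matroid of this matrix is the generic rigidity matroid $\Rd$.
An \emph{$\Rd$-circuit} is a graph without isolated vertices whose edges form a circuit of $\Rd$.
For example, $K_{d+2}$ is an $\Rd$-circuit, and by work of Bolker and Roth \cite{BR} so is $K_{d+2,d+2}$ when $d\geq 3$.
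We ask how sparse an $\Rd$-circuit can be.

In the plane, sparsity decides independence: Pollaczek-Geiringer \cite{PG} and Laman \cite{Laman} proved that the $\mathcal{R}_2$-independent graphs are the $(2,-3)$-sparse graphs.
For $d=3$, a recent preprint \cite{Graver} announces a proof of Graver's maximality conjecture.
No combinatorial description of $\Rd$ is known for $d\geq 4$.
One difficulty comes from the \emph{$2$-sum}, which glues two graphs along an edge and then deletes that edge.
A $2$-sum is an $\Rd$-circuit if and only if both summands are \cite{GGJN}, and for $d\geq3$ this produces circuits that are not rigid.
Grasegger, Guler, Jackson, and Nixon \cite{GGJN} found all non-rigid circuits on at most $d+6$ vertices.

Jackson and Jord\'an \cite{JJ} gave two results for sparse graphs of arbitrary order.
The first describes $\Rd$ on connected graphs with maximum degree at most $d+2$ and minimum degree at most $d+1$.
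Monks and Nixon \cite{MN} extended it to $5$-regular graphs when $d=3$.
The second says that $(\frac{d+2}{2},-d-1)$-sparse graphs are $\Rd$-independent when $d$ is even or $d=3$.
They conjectured that this generalization of Laman's theorem holds for all $d\geq 2$.
Our first result confirms the conjecture.

\begin{theorem}\label{conjecture theorem}
Every $\Rd$-circuit $G$ satisfies $e(G)\geq \frac{d+2}{2}(v(G)-2)+2$.
In particular, every $(\frac{d+2}{2},-d-1)$-sparse graph is $\Rd$-independent.
\end{theorem}

The conjectured condition forces every subgraph to have a vertex of degree at most $d+1$, and these are the vertices that the classical Henneberg operations can remove.
It is nevertheless not the best condition of its form.
Let
$$\alpha=\frac{d+3}{2}-\frac1d,$$
and let $\mathcal{T}_d$ be the smallest family of graphs that contains $K_{d+2}$ and is closed under $2$-sums.
Each $G\in\mathcal{T}_d$ is an $\Rd$-circuit with $e(G)=\alpha(v(G)-2)+2$.
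Our main result is that in high dimensions nothing is sparser.

\begin{theorem}\label{main theorem}
Let $G$ be an $\Rd$-circuit.
\begin{enumerate}
\item[(A)] For every $d$ we have $e(G)\geq(\alpha-12/d)(v(G)-2)+2$.
\item[(B)] If $d\geq 1000$, then $e(G)\geq\alpha(v(G)-2)+2$, with equality if and only if $G\in\mathcal{T}_d$.
\end{enumerate}
\end{theorem}

Together with Counterexample \ref{sharpness}, this shows for $d\geq1000$ that $(m,1-2m)$-sparsity implies $\Rd$-independence if and only if $m\leq\alpha$.
We have not optimized the constant $1000$.
We expect (B) to hold for all $d\geq 3$, but we do not prove this.

Here is an informal description of the argument.
We pin the two ends of an edge, and then pin the other vertices in batches.
The aim is to show that each batch accounts for a rank of about $\alpha$ per vertex.
\begin{enumerate}
\item A batch that cannot be made smaller is either a clique or has all degrees at least $d+2$. This already gives Theorem \ref{conjecture theorem}.
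\item A vertex of degree slightly above $d+1$ can often be eliminated, alone or with a neighbor, by taking a Schur complement of a stress matrix. This creates on the order of $d^2$ new edges. By moving the eliminated vertices, we show that twelve of the new edges suffice to split the batch. This gives Theorem \ref{main theorem}(A).
\item A batch that comes from a copy of $K_{d+2}$ or $K_{d+2,d+2}$ cannot pay for twelve extra edges. We show that it can pass the cost on to later batches. This gives Theorem \ref{main theorem}(B).
\end{enumerate}
The batches are a pinned form of the matroid ear decompositions of Coullard and Hellerstein \cite{CH}, which were applied to rigidity in \cite{JJ2}.
Step 3 uses the random vertex orderings of Vill\'anyi \cite{Vil}.
Small batches are handled by using simplicity to trade one sparsity coefficient against the other, a device that also appears in work of Yancey \cite{Yan} on edge partitions.

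Section \ref{mlt section} gives an application to statistics.
Section \ref{ear section} introduces ears and proves Theorem \ref{conjecture theorem}.
Section \ref{degree section} deals with vertices of small degree and ends with the proof of Theorem \ref{main theorem}(A).
Section \ref{large section} proves Theorem \ref{main theorem}(B).

\subsection{Maximum Likelihood Thresholds}\label{mlt section}

The \emph{maximum likelihood threshold} $\operatorname{mlt}(G)$ is the least number of samples for which the maximum likelihood estimate in the Gaussian graphical model on $G$ exists almost surely.
By work of Uhler \cite{Uhl} and of Gross and Sullivant \cite{GS}, an $\Rd$-independent graph has $\operatorname{mlt}(G)\leq d+1$.

The least $m$ for which $G$ is $(m,1-2m)$-sparse is its \emph{$2$-density} $m_2(G)$.
So Theorem \ref{conjecture theorem} gives
$$\operatorname{mlt}(G)\leq\lceil 2m_2(G)\rceil-1$$
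whenever $m_2(G)\geq2$, and complete graphs attain this bound.
For $d\geq 1000$, Theorem \ref{main theorem} shows that $d+1$ samples suffice whenever $m_2(G)\leq\frac{d+3}{2}-\frac1d$.
For comparison, $K_{d+2}$ has $2$-density $\frac{d+3}{2}$ and needs $d+2$ samples.

\section{Counting Via Ears}\label{ear section}

We begin with the construction that limits the constant.

\begin{counterex}\label{sharpness}
For every $m>\alpha$, infinitely many $\Rd$-circuits are $(m,1-2m)$-sparse.
\end{counterex}
\begin{proof}
We claim that if $H$ is a proper subgraph of $G\in\mathcal{T}_d$ with $v(H)\geq2$, then $e(H)\leq\alpha(v(H)-2)+1$.
It follows that $m_2(G)=\alpha+1/(v(G)-2)$, which tends to $\alpha$.

For $G=K_{d+2}$, the claim holds because $\binom{d+2}{2}=\alpha d+2$ and $\binom n2-1=(n-2)(n+1)/2\leq\alpha(n-2)$ for $2\leq n\leq d+1$.
Now let $G$ be the $2$-sum of $G_1,G_2\in\mathcal{T}_d$ along $st$.
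If $H$ contains $s$ and $t$, then at least one of the graphs $(H\cap G_i)+st$ is a proper subgraph of $G_i$.
Adding their bounds and subtracting two gives the claim.
Otherwise the graphs $H\cap G_i$ are proper subgraphs that share at most one vertex.
Either one of them contains every edge of $H$, or $e(H)\leq\alpha(v(H)-3)+2$.
Both cases give the claim.
\end{proof}

Fix a vertex set $V$ with generic positions $p$.
We regard sets of pairs from $V$ as graphs.
For a set $U\subseteq V$ of \emph{pins} and a set $E$ of pairs, let $r_U(E)$ be the rank of the rigidity matrix of $E$ after the columns of $U$ are deleted.
Let $\cl_U(E)$ be the set of pairs $f$ with $r_U(E+f)=r_U(E)$.
The \emph{interior} of $E$ is the set of vertices outside $U$ that $E$ covers; it is also the interior of $\cl_U(E)$.
If $H\subseteq\cl_U(E)$ and all pairs of $H$ lie in $U\cup Y$, then
\begin{equation}\label{peel}
r_U(E)\geq r_U(H)+r_{U\cup Y}(E),
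\end{equation}
because deleting the columns of $Y$ sends the rows of $H$ to zero.

For $x\notin U$, let $j(x)$ be the number of pins adjacent to $x$, and define the \emph{weight} $\wt(x)=\deg(x)+j(x)$.
If no pair of $E$ joins two pins, then the weights of the interior vertices sum to $2|E|$.

Put $\hat p_x=(p_x,1)$.
For a symmetric $V\times V$ matrix $\Omega$, let $\Omega\hat p$ be the matrix whose row $x$ is $\sum_y\Omega_{xy}\hat p_y$.
The \emph{support} of $\Omega$ is the set of pairs $xy$ with $x\neq y$ and $\Omega_{xy}\neq0$.
We call $\Omega$ a \emph{$U$-stress} if its row sums are zero, its support contains no pair of pins, and $\Omega\hat p$ vanishes in every row outside $U$.
The off-diagonal entries of a $U$-stress are the coefficients of a linear dependence among the rows that define $r_U$, and conversely.
A $U$-stress is \emph{loaded} if $\Omega\hat p\neq0$.

An \emph{ear} is an inclusion-minimal support of a loaded $U$-stress.
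A set is \emph{anchored} at $U$ if it is $\Rd$-independent and is the support of a nonzero $U$-stress.
Such a stress must be loaded, so every anchored set contains an ear.

\begin{lemma}\label{basics}
\begin{enumerate}
\item[(a)] In the support of a $U$-stress $\Omega$, every interior vertex $x$ has degree at least $d+1$. If equality holds, then $\Omega_{xx}\neq0$.
\item[(b)] Up to scaling, there is only one nonzero $U$-stress whose support is contained in a given ear $S$. Hence $S$ is anchored and $r_U(S)=|S|-1$.
\item[(c)] Let $S$ be anchored at $U$, with stress $\Omega$ and interior $W$, and let $Y\subsetneq W$. The pairs of $S$ that meet $W\setminus Y$ form a set anchored at $U\cup Y$. Its stress agrees with $\Omega$ in the rows of $W\setminus Y$.
\item[(d)] If $st$ is an edge of an $\Rd$-circuit $G$ and $U\cap V(G)=\{s,t\}$, then $G-st$ is an ear. Hence $r_U(G)=e(G)-2$.
\end{enumerate}
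\end{lemma}
\begin{proof}
Part (a) holds because any $d+1$ of the vectors $\hat p_y$ are linearly independent.

For (b), let $\Omega$ be a loaded stress with support $S$.
A stress on $S$ that is not a multiple of $\Omega$ can be combined with $\Omega$ to give a nonzero stress $\Omega'$ with smaller support.
By minimality $\Omega'$ is not loaded.
Then $\Omega$ minus a suitable multiple of $\Omega'$ is loaded and has smaller support, a contradiction.

For (c), delete the off-diagonal entries of $\Omega$ inside $U\cup Y$ and adjust the diagonal.

For (d), a $U$-stress on $G-st$ gives a combination of rows of the rigidity matrix that vanishes outside the columns of $s$ and $t$.
This combination is orthogonal to all infinitesimal translations and rotations, so it is a multiple of the row of $st$.
Thus the $U$-stresses on $G-st$ correspond to the dependences of $G$.
\end{proof}

The next lemma is the usual $1$-extension argument \cite{Whi}.
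We write $N[x]=N(x)\cup\{x\}$.

\begin{lemma}\label{one extension}
If $E$ is the support of a $U$-stress and $x\notin U$ has degree $d+1$ in $E$, then $N[x]$ is a clique in $\cl_U(E)$.
\end{lemma}
\begin{proof}
Suppose $y,z\in N(x)$ and $yz\notin\cl_U(E-x)$.
Move $x$ to a third point on the line through $p_y$ and $p_z$.
The rows of $xy$ and $xz$ now span the row of $yz$, and the $d$ edges at $x$ other than $xz$ are independent in the columns of $x$.
So the rank is at least $r_U(E-x)+d+1$ in this position, and therefore also in the generic position.
Then no dependence uses an edge at $x$, a contradiction.
\end{proof}

\begin{lemma}\label{small ears}
Let $S$ be an ear whose interior $W$ has at most $d$ vertices.
If $\alpha-b/d+b\leq d$, then $r_U(S)\geq(\alpha-b/d)|W|+b$.
\end{lemma}
\begin{proof}
Let $w=|W|$.
An interior vertex has at most $w-1$ neighbors in $W$, so its weight is at least $2(d+1)-(w-1)$.
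Thus $r_U(S)=|S|-1\geq w(2d+3-w)/2-1$.
This bound is concave in $w$.
It equals $d$ at $w=1$ and $\alpha d$ at $w=d$.
\end{proof}

Call an ear $S$ \emph{primitive} if every ear contained in $\cl_U(S)$ has the same interior as $S$.
If $\cl_U(E)$ contains an ear, then it contains a primitive one: take an ear with the smallest interior.

\begin{lemma}\label{primitive}
Let $S$ be a primitive ear with stress $\Omega$ and interior $W$, and let $x\in W$.
Let $\Theta$ be a symmetric matrix with $\Theta\hat p=0$ that agrees with $\Omega$ in row $x$ and has support in $\cl_U(S)$.
Then the support of $\Theta$ covers $W$ and contains a pair of pins.

In particular, if $x$ has degree $d+1$, then $N[x]$ is a clique in $\cl_U(S)$ that contains $W$ and at least two pins.
\end{lemma}
\begin{proof}
Obtain a $U$-stress $\Theta'$ from $\Theta$ by deleting the off-diagonal entries inside $U$ and adjusting the diagonal.
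The support of $\Omega-\Theta'$ lies in $\cl_U(S)$ and avoids $x$, so $\Omega-\Theta'$ is not loaded.
Hence $\Theta'$ is loaded.
This implies that $\Theta'\neq\Theta$, and that the support of $\Theta'$ contains an ear, whose interior must be $W$.

For the last statement, let $\lambda$ be column $x$ of $\Omega$, take $\Theta=\lambda\lambda^T/\Omega_{xx}$, and use Lemma \ref{one extension}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conjecture theorem}]
Let $st$ be an edge of $G$, let $V=V(G)$, and put $U_0=\{s,t\}$.
As long as $U_{i-1}\neq V$, Lemma \ref{basics}(c,d) shows that $\cl_{U_{i-1}}(G)$ contains a primitive ear $S_i$.
Let $Y_i$ be its interior, and put $U_i=U_{i-1}\cup Y_i$.
The sets $Y_i$ partition $V\setminus\{s,t\}$, and \eqref{peel} gives
\begin{equation}\label{sum of ears}
e(G)-2=r_{U_0}(G)\geq\sum_i r_{U_{i-1}}(S_i).
\end{equation}

So it suffices to show that a primitive ear $S$ with interior $Y$ has $r_U(S)\geq\frac{d+2}{2}|Y|$.
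If some vertex of $Y$ has degree $d+1$, then $|Y|\leq d$ by Lemma \ref{primitive}.
We are then done by Lemma \ref{small ears} with $b=0$, since $\frac{d+2}{2}\leq\alpha\leq d$.
Otherwise all vertices of $Y$ have degree at least $d+2$.
The rows of $\Omega\hat p$ sum to zero and are not all zero, so $S$ covers at least two pins.
Summing the weights gives $2|S|\geq(d+2)|Y|+2$, and $r_U(S)=|S|-1$.
\end{proof}

\section{Vertices of Small Degree}\label{degree section}

To improve on Theorem \ref{conjecture theorem} we must remove vertices of degree greater than $d+1$.
We use one classical fact from algebraic geometry, known as Castelnuovo's bound (see \cite{Zak}).
It says that an irreducible complex projective variety of codimension $c$ that lies in no hyperplane lies on at most $\binom{c+1}{2}$ linearly independent quadrics.

\begin{prop}\label{sparse span}
Let $X\subseteq\mathbb{R}^I$ be the cone over the image of a real rational map, and suppose $\dim X\geq|I|-3$.
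Then $L=\operatorname{span}\{\xi\xi^T:\xi\in X\}$ is spanned by matrices with at most $12$ nonzero entries above the diagonal.
\end{prop}
\begin{proof}
Let $Z$ be the linear span of $X$, and let $k\leq3$ be its codimension.
The complex Zariski closure of $X$ is irreducible, spans $Z\otimes\mathbb{C}$, and has codimension at most $3-k$ there.
The annihilator of $L$ in the dual of $\operatorname{Sym}^2Z$ is the space of quadratic forms on $Z$ that vanish on $X$.
So $L$ has codimension at most $\ell=\binom{4-k}{2}$ in $\operatorname{Sym}^2Z$.

By Gaussian elimination, there are a set $J\subseteq I$ of size $k$ and a basis $(z_i)_{i\notin J}$ of $Z$ such that $z_i$ vanishes outside $J\cup\{i\}$.
The matrices $z_iz_{i'}^T+z_{i'}z_i^T$ form a basis of $\operatorname{Sym}^2Z$.
By elimination again, $L$ is spanned by combinations of at most $\ell+1$ of them.
Such a combination has at most $(\ell+1)(2k+1)+\binom k2$ nonzero entries above the diagonal.
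For $k=0,1,2,3$ this number is $7,12,11,10$.
\end{proof}

\begin{lemma}\label{exchange}
Let $S$ be an ear with stress $\Omega$ and interior $W$.
Suppose that some $x\in W$ satisfies one of the following.
\begin{enumerate}
\item[(i)] $\Omega_{xx}\neq0$, $j(x)\leq1$, and $\deg(x)\leq d+4$.
\item[(ii)] $\Omega_{xx}=0$, $j(x)=0$, and $\deg(x)+\deg(y)\leq2d+6$ for some neighbor $y$ of $x$.
\end{enumerate}
Then there is a set $F$ of at most $12$ pairs such that $S\cup F$ contains an ear whose interior is a proper subset of $W$.
\end{lemma}
\begin{proof}
In case (i), let $T=\{x\}$ and scale so that $\Omega_{xx}=1$.
In case (ii), let $T=\{x,y\}$ and scale so that $\Omega_{xy}=1$.
Let $I$ be the set of edges of $S$ with exactly one end in $T$, and let $S_0$ be the set of those with no end in $T$.

By Lemma \ref{basics}(b), the entries of $\Omega$ are rational functions of $p$ over $\mathbb{Q}$.
As $p$ is generic, every algebraic relation over $\mathbb{Q}$ that holds at $p$ holds identically.
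So we may move the vertices of $T$ to positions $q$ in a small neighborhood of their original positions, keep the other vertices fixed, and obtain a stress $\Omega(q)$ with the same zero entries as $\Omega$.
Let $\lambda$ be column $x$ of $\Omega(q)$, and in case (ii) let $\mu$ be column $y$ and $\gamma=\Omega(q)_{yy}$.
Put
$$\Theta(q)=\begin{cases}\lambda\lambda^T&\text{in case (i),}\\ \lambda\mu^T+\mu\lambda^T-\gamma\lambda\lambda^T&\text{in case (ii).}\end{cases}$$
This matrix agrees with $\Omega(q)$ in the rows and columns of $T$.
Its support contains no pair of pins, by the assumption on $j(x)$.
It is in equilibrium at every vertex, including the pins, because $\lambda$ and $\mu$ are affine dependences of the positions.
Therefore $\Omega(q)-\Theta(q)$ is a $U$-stress that avoids $T$.
In particular, it is a $U$-stress for the original positions $p$, and it is loaded when $q=p|_T$.

Let $\lambda',\mu'$ be the restrictions of $\lambda,\mu$ to the neighbors of $x,y$ outside $T$, respectively.
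Define $\xi(q)\in\mathbb{R}^I$ as follows.
In case (i), let $\xi=\lambda'$, and note that $\sum_z\lambda'_z\hat p_z=-\hat q_x$.
In case (ii), let $\xi=(\lambda',\mu')$ if $\gamma=0$ and $\xi=(\gamma\lambda',\mu')$ if $\gamma\neq0$, and note that
\begin{equation}\label{two rows}
\sum_z\lambda'_z\hat p_z=-\hat q_y,\qquad \sum_z\mu'_z\hat p_z=-\hat q_x-\gamma\hat q_y.
\end{equation}
In each case these equations recover $q$ from any nonzero multiple of $\xi$.
So the cone over the vectors $\xi(q)$ has dimension $d|T|+1$.
The degree assumptions say that this is at least $|I|-3$.
Thus Proposition \ref{sparse span} applies to the span $L$ of the matrices $\xi\xi^T$.

Outside the rows and columns of $T$, the matrix $\Theta(q)$ is a nonzero multiple of $\Phi(\xi\xi^T)$ for a fixed linear map $\Phi$.
This map multiplies the $(i,i')$ entry of a matrix by a constant and adds the result to the entry indexed by the ends of $i$ and $i'$ outside $T$.
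In case (i) the constant is $1$.
In case (ii) it is $1$ when one edge is at $x$ and the other at $y$, it is $-1$ when both are at $x$ and $\gamma\neq0$, and it is $0$ otherwise.

It follows that for each $M\in L$ there is a $U$-stress $\Omega_M$ such that $\Omega_M+\Phi(M)$ has support in $S_0$.
Indeed, for $M=\xi\xi^T$ a multiple of $\Omega(q)-\Theta(q)$ works.
The stress $\Omega_M$ is unique because $S_0$ carries no nonzero $U$-stress, and so it depends linearly on $M$.
Some $\Omega_M$ is loaded, so this is true for some $M$ in the spanning set from Proposition \ref{sparse span}.
For that $M$, let $F$ be the support of $\Phi(M)$.
Then $|F|\leq12$, and $S_0\cup F$ contains an ear with interior in $W\setminus T$.
\end{proof}

Given a $U$-stress $\Omega$, call an interior vertex $x$ \emph{flat} if it has degree $d+2$ in the support and $\Omega_{xx}=0$.
For vertex sets $A,B$, which may overlap, let $K(A,B)=\{zz':z\in A,\ z'\in B,\ z\neq z'\}$.
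Two adjacent flat vertices behave like one vertex of degree $d+1$.

\begin{lemma}\label{flat pair}
Let $S$ be a primitive ear with interior $W$, and let $x,y\in W$ be adjacent flat vertices.
Then $K(N(x),N(y))$ is contained in $\cl_U(S)$, covers $W$, and contains a pair of pins.
\end{lemma}
\begin{proof}
Move $x$ and $y$ as in case (ii) above, now with $\gamma=0$.
The matrix $\Omega(q)-\Theta(q)$ may have entries between pins, but it still avoids $x$ and $y$ and is in equilibrium outside $U$.
Write $\rho_{zz'}$ for the row of $zz'$ with the columns of $U$ deleted, and put $\rho_{zz}=0$.
Then $\sum_{z,z'}\lambda'_z\mu'_{z'}\rho_{zz'}$ lies in the span of the rows of $S_0$.

The sets $N(x)-y$ and $N(y)-x$ each have $d+1$ vertices.
So by \eqref{two rows}, $\lambda'$ and $\mu'$ are the coordinates of $-\hat q_y$ and $-\hat q_x$ in two fixed bases of $\mathbb{R}^{d+1}$.
As $q_x$ and $q_y$ vary independently, the tensors $\lambda'\otimes\mu'$ span $\mathbb{R}^{d+1}\otimes\mathbb{R}^{d+1}$.
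Hence $K(N(x)-y,N(y)-x)\subseteq\cl_U(S)$.
The other pairs of $K(N(x),N(y))$ are edges of $S$.
Now apply Lemma \ref{primitive} to $\Theta=\lambda\mu^T+\mu\lambda^T$ at the original positions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}(A)]
Let $\beta=\alpha-12/d$.
If $d\leq26$, then $\beta\leq\frac{d+2}{2}$ and Theorem \ref{conjecture theorem} applies.
So let $d\geq27$.
By Lemma \ref{basics}(d), it suffices to prove that every anchored set $S$ with interior $W$ satisfies
$$r_U(S)\geq\beta|W|+12.$$
We use induction on $|W|$, for all $U$ at once.

Suppose that adding at most $12$ pairs to $S$ gives a set that contains an ear $S'$ with interior $Y\subsetneq W$.
By \eqref{peel}, Lemma \ref{basics}(c), and induction,
$$r_U(S)\geq r_U(S')+r_{U\cup Y}(S)-12\geq\beta|W|+12.$$
So we may assume this does not happen.
After passing to a subset, $S$ is then an ear to which Lemma \ref{exchange} does not apply.
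By Lemma \ref{small ears} with $b=12$, we may also assume $|W|>d$.

Let $x\in W$ have weight at most $d+2$, so $j(x)\leq1$.
Since (i) fails, $\Omega_{xx}=0$, and hence $\deg(x)=d+2$ and $j(x)=0$.
Since (ii) fails, every neighbor of $x$ has weight at least $d+5$.
Let each vertex of weight at least $d+5$ keep $d+3$ and share the rest equally among its neighbors in $W$.
Each share is at least $2/(d+5)$, so $x$ receives at least $2(d+2)/(d+5)\geq1$.
Therefore $2|S|\geq(d+3)|W|$, and
$$r_U(S)=|S|-1\geq\beta|W|+13|W|/d-1\geq\beta|W|+12.$$
\end{proof}

\section{Large $d$}\label{large section}

Throughout this section $d\geq1000$.
We first need a lower bound on the rank that depends only on degrees.
Following Vill\'anyi \cite{Vil}, we obtain it from a random ordering.
Let
$$\psi(i,j)=\frac1{i+1}\sum_{h=0}^i\min\{d,j+h\}.$$

\begin{lemma}\label{ordering}
Let $E$ have interior $Y$, where $x\in Y$ has $i(x)$ neighbors in $Y$ and $j(x)$ neighbors in $U$.
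Then $r_U(E)\geq\sum_{x\in Y}\psi(i(x),j(x))$.
Moreover:
\begin{enumerate}
\item[(a)] If $i+j\geq d$, then $\psi(i,j)\geq(d+\min\{d,j\})/2$.
\item[(b)] If $j\geq1$, $i+j\geq d+1$, and $i+2j\geq d+3+\ell$ for an integer $0\leq\ell\leq d/2-2$, then $\psi(i,j)\geq\alpha-5/d+\ell/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pin the vertices of $Y$ one at a time in a uniformly random order.
By \eqref{peel}, a vertex $x$ with $h$ earlier neighbors in $Y$ contributes at least $\min\{d,j(x)+h\}$ to the rank.
As $h$ is uniform on $\{0,\ldots,i(x)\}$, taking expectations gives the first statement.
For (a), pair the terms $h$ and $i-h$ and use concavity.

For (b), observe that $\psi$ does not increase when $(i,j)$ is replaced by $(i+1,j-1)$ or by $(i-1,j)$.
Using the first move while $j>1$ and the second afterwards, we may assume $i+2j=d+3+\ell$.
Let $k=i+j-d=3+\ell-j$.
Then $1\leq k\leq\ell+2$ and $i+1=d+2k-2-\ell\geq d/2+2k$.
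So
$$\psi(i,j)=\frac{i+2j}{2}-\frac{k(k+1)}{2(i+1)}\geq\frac{d+3+\ell}{2}-\frac{k(k+1)}{d+4k}.$$
The last fraction is at most $6/d$ when $k\leq2$.
When $k>2$ it is at most $6/d+(k-2)/4$, because $k(k+1)=6+(k-2)(k+3)$.
\end{proof}

Call a $U$-stress \emph{reduced} if every interior vertex of its support has degree at least $d+2$ and no two flat vertices are adjacent.
This property survives the operation in Lemma \ref{basics}(c).
A \emph{block} is a set $Q$ of pairs, with nonempty interior $Y$, of one of the following two forms.
\begin{itemize}
\item $Q$ is a clique on $d+2$ vertices that include two pins $s,t$.
\item $Q=K(A,B)$, where $|A|=|B|=d+2$, there are distinct pins $s\in A$ and $t\in B$, and $Y$ meets both $A\setminus B$ and $B\setminus A$.
\end{itemize}
By Lemmas \ref{primitive} and \ref{flat pair}, if the stress of a primitive ear $S$ is not reduced, then $\cl_U(S)$ contains a block with the same interior as $S$.
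A block is \emph{basic} if it is a copy of $K_{d+2}$ or $K_{d+2,d+2}$ whose only pins are $s$ and $t$.

In a block we have $|Y|\leq2d+2$.
Each vertex of $Y$ has degree at least $d+1$ and is adjacent to a pin.
Its weight is at least $d+3$, even if only $s$ and $t$ are counted as pins.
For a set $H\supseteq Q$ with interior $Y$, let
$$\epsilon_H(x)=\min\{d,\ \wt_H(x)-d-3\},\qquad\Gamma(H)=\sum_{x\in Y}\epsilon_H(x).$$

\begin{lemma}\label{blocks}
We have $r_U(H)\geq\alpha|Y|-11+\Gamma(H)/20$.
If $Q$ is not basic, then $\Gamma(H)\geq\Gamma(Q)\geq d-1$.
\end{lemma}
\begin{proof}
For the first statement, apply Lemma \ref{ordering}(b) with $\ell=\lceil\epsilon_H(x)/5\rceil$, and note that $5|Y|/d\leq11$.

Suppose $Q$ is not basic.
If $Q$ is a clique with $h$ pins, then $3\leq h\leq d+1$ and $\Gamma(Q)=(h-2)(d+2-h)\geq d-1$.
So let $Q=K(A,B)$, where $h=|A\cap U|\geq|B\cap U|$; note that $h\leq d+1$.
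If $h\geq2$, then the vertices of $B\cap Y$ show that $\Gamma(Q)\geq(h-1)(d+2-h)\geq d$.
If $h=1$, then $A\cap B\subseteq Y$, and $k=|A\cap B|$ satisfies $1\leq k\leq d$.
Each vertex of $A\cap B$ has weight $2d+5-k$, so $\Gamma(Q)\geq k(d+1-k)\geq d$.
\end{proof}

The following lemma is the main step.
The set $P$ records the costs that earlier blocks have passed on to the vertices of $W$.

\begin{lemma}\label{reduced}
Let $S$ be anchored at $U$, with interior $W$, and suppose $S$ is the support of a reduced $U$-stress $\Omega$.
Let $P$ be a set of pairs between $U$ and $W$, not necessarily disjoint from $S$.
Suppose each pin is in at most one pair of $P$ and each vertex of $W$ is in at most $2d$.
Then
$$r_U(S\cup P)\geq\alpha|W|+12+|P|/40.$$
\end{lemma}
\begin{proof}
We use induction on $|W|$, for all $U$ at once.
For $Y\subseteq W$, let $P_Y$ be the set of pairs of $P$ that meet $Y$.

If some $x\in W$ is in at least $d$ pairs of $P$, then $r_U(P_{\{x\}})=d\geq\alpha+12+2d/40$.
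We are done if $W=\{x\}$, and otherwise we pin $x$ and use \eqref{peel} and induction.
So assume that each vertex of $W$ is in fewer than $d$ pairs of $P$.

For $Y\subseteq W$, let $f(Y)$ be the smaller of $d$ and the number of vertices of $Y$ that have an $S$-neighbor in $W\setminus Y$.
When we pin $Y$, we can add to $P\setminus P_Y$ a set of $f(Y)$ edges of $S$ that leave $Y$ from distinct vertices.
So for $\emptyset\neq Y\subsetneq W$, induction gives
\begin{equation}\label{remainder}
r_{U\cup Y}(S\cup P)\geq\alpha|W\setminus Y|+12+\frac{|P|-|P_Y|+f(Y)}{40}.
\end{equation}

\textbf{Claim.}
\emph{Let $F$ be a set of pairs, and let $S'\subseteq\cl_U(S\cup F)$ be a primitive ear with interior $Y\subseteq W$.
Suppose that $Y\neq W$ or that the stress of $S'$ is not reduced.
Let $H$ be the set of pairs of $\cl_U(S\cup P\cup F)$ inside $U\cup Y$.
Then}
\begin{equation}\label{first batch}
r_U(H)+f(Y)/40\geq\alpha|Y|+12+|P_Y|/40.
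\end{equation}

If the stress of $S'$ is reduced, this follows by applying induction to $S'$ and $P_Y$.
Otherwise $H$ contains a block $Q$ with interior $Y$.
All but at most two pairs of $P_Y$ end at pins other than $s$ and $t$, and fewer than $d$ of them meet any one vertex.
Hence $\Gamma(H)\geq|P_Y|-2$.
We will show that
\begin{equation}\label{many exits}
\Gamma(H)+f(Y)\geq d-1.
\end{equation}
By Lemma \ref{blocks}, the left side of \eqref{first batch} is then at least $\alpha|Y|-11+(|P_Y|+d-3)/40$.
This proves the claim, as $(d-3)/40\geq23$.

By Lemma \ref{blocks}, we only need to prove \eqref{many exits} when $Q$ is basic.
Call $x\in Y$ \emph{bare} if $\epsilon_H(x)=0$ and $x$ has no $S$-neighbor in $W\setminus Y$.
It suffices to find $d$ vertices of $Y$ that are not bare.
Every edge of $S$ at a bare vertex belongs to $Q$.
As $\Omega$ is reduced, there are no bare vertices when $Q$ is a clique.

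So let $Q=K_{d+2,d+2}$, with sides $A\ni s$ and $B\ni t$.
We are done unless there are bare vertices $y\in A$ and $x\in B$.
Then $N_S(x)=A$ and $N_S(y)=B$.
These two adjacent vertices are not both flat, so by symmetry $\Omega_{xx}\neq0$.
Let $\lambda_A$ and $\lambda_B$ be the affine dependences of $A$ and $B$.
Deleting the $st$ entries of $\lambda_A\lambda_B^T+\lambda_B\lambda_A^T$ and adjusting the diagonal gives a $U$-stress with support $Q-st$ whose $xx$ entry is zero.
Choose $z\in A\setminus\{s,y\}$, and subtract a multiple of this stress from $\Omega$ to cancel the entry $xz$.
The $xx$ entry is still nonzero, so by Lemma \ref{basics}(a) the neighborhood of $x$ in the new support is exactly $A-z$.
Lemma \ref{one extension} now gives $sy\in H$.
This contradicts $\epsilon_H(y)=0$, and the claim is proved.

\textbf{Reduction to an ear.}
Suppose the claim applies with $|F|\leq12$ and $Y\neq W$.
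Then \eqref{peel} gives
$$r_U(S\cup P)\geq r_U(S\cup P\cup F)-12\geq r_U(H)+r_{U\cup Y}(S\cup P)-12,$$
and the lemma follows by adding \eqref{remainder} and \eqref{first batch}.
If the claim applies with $F=\emptyset$ and $Y=W$, then the lemma follows from \eqref{first batch} alone.

Take a primitive ear in $\cl_U(S)$.
By the above, we may assume that its interior is $W$ and its stress is reduced.
Replacing $S$ by this ear does not increase $r_U(S\cup P)$, so we may assume that $S$ is an ear.
If Lemma \ref{exchange} applies to $S$, then the closure of the ear it provides contains a primitive ear with interior $Y\subsetneq W$, and we are done.
So we may assume that no vertex satisfies (i) or (ii).

\textbf{Counting.}
We show that $\wt(x)+\wt(y)\geq2d+7$ for every edge $xy$ of $S$ inside $W$, where weights are taken in $S$.
Suppose not, and let $j(x)\leq j(y)$.
Both degrees are at least $d+2$, so both are at most $d+4$ and $j(x)+j(y)\leq2$.
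Since (i) fails, $\Omega_{xx}=0$.
Since (ii) fails, $j(x)\neq0$.
Thus $j(x)=j(y)=1$ and both degrees equal $d+2$.
Since (i) fails at $y$, both vertices are flat, a contradiction.

Let each vertex of weight at least $d+4$ keep $d+3.4$ and share the rest equally among its neighbors in $W$.
A vertex of weight $d+2$ has $d+2$ neighbors in $W$, so it receives at least $1.6(d+2)/(d+5)\geq1.4$.
A vertex of weight $d+3$ has at least $d+1$ neighbors in $W$, so it receives at least $0.6(d+1)/(d+4)\geq0.4$.
Therefore $2|S|\geq(d+3.4)|W|$, and
\begin{equation}\label{edge count}
r_U(S\cup P)\geq|S|-1\geq(\alpha+0.2)|W|-1.
\end{equation}

Let $J=\sum_{x\in W}\min\{d,j'(x)\}$, where $j'(x)$ is the number of pins adjacent to $x$ in $S\cup P$.
Then $J\geq|P|$.
Also $|W|+J\geq d$, because a vertex of $W$ has more than $d$ neighbors.
Lemma \ref{ordering}(a) gives
\begin{equation}\label{order count}
r_U(S\cup P)\geq(\alpha-1.5)|W|+J/2.
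\end{equation}
Adding $0.9$ times \eqref{edge count} to $0.1$ times \eqref{order count}, we get
\begin{align*}
r_U(S\cup P)&\geq\alpha|W|+0.03|W|+J/20-0.9\\
&\geq\alpha|W|+d/40+|P|/40-0.9,
\end{align*}
and $d/40-0.9\geq12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}(B)]
Let $S$ be a primitive ear with interior $Y$.
If its stress is reduced, then $r_U(S)>\alpha|Y|$ by Lemma \ref{reduced} with $P=\emptyset$.
Otherwise $\cl_U(S)$ contains a block $Q$ with interior $Y$, and $r_U(S)\geq r_U(Q)$.
There are three possibilities.
\begin{itemize}
\item If $Q$ is not basic, then $r_U(Q)>\alpha|Y|$ by Lemma \ref{blocks}.
\item If $Q$ is a basic $K_{d+2,d+2}$, then Lemma \ref{basics}(d) gives $r_U(Q)=(d+2)^2-2=\alpha|Y|+1+2/d$.
\item If $Q$ is a basic $K_{d+2}$, then Lemma \ref{basics}(d) gives $r_U(Q)=\binom{d+2}{2}-2=\alpha|Y|$.
\end{itemize}
So \eqref{sum of ears} gives $e(G)\geq\alpha(v(G)-2)+2$.

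The members of $\mathcal{T}_d$ attain equality.
Conversely, suppose $G$ attains equality, and use induction on $v(G)$.
Consider the last ear in \eqref{sum of ears}, with interior $Y$ and pins $U=V\setminus Y$.
Equality implies that $r_U(G)=\alpha|Y|$ and that $\cl_U(G)$ contains a basic clique $Q$ on $Y\cup\{s,t\}$, for some pins $s,t$.
Hence $G\subseteq\cl_U(Q)$.

Let $y\in Y$ and $z\in U\setminus\{s,t\}$.
Some infinitesimal rotation of $Y$ that fixes $p_s$ and $p_t$ changes the distance from $p_y$ to $p_z$, so $yz\notin\cl_U(Q)$.
Thus every edge of $G$ that meets $Y$ belongs to $Q$.
As $G$ has minimum degree at least $d+1$, it contains $Q-st$.
If $st$ is an edge of $G$, then $G=Q$.
Otherwise $G$ is the $2$-sum of $Q$ and $G'=G-Y+st$.
Then $G'$ is an $\Rd$-circuit \cite{GGJN} with $v(G)-d$ vertices and $e(G)-\alpha d$ edges.
By induction $G'\in\mathcal{T}_d$, and so $G\in\mathcal{T}_d$.
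\end{proof}

\end{document}
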